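\documentclass[10pt]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calR}{\mathcal R}
\newcommand{\calV}{\mathcal V}
\newcommand{\tensorg}{\mathbf g}
\newcommand{\tensorh}{\mathbf h}
\newcommand{\tensorv}{\mathbf v}
\newcommand{\srL}{\Delta_{\mathbf h}}
\newcommand{\vL}{\Delta_{\mathbf v}}
\newcommand{\nH}{\nabla_{\!\mathcal H}}
\newcommand{\Gh}{\mathsf\Gamma^{\mathbf h^*}}
\newcommand{\Gv}{\mathsf\Gamma^{\mathbf v^*}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

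\title[Gradient bounds on totally geodesic foliations]{Gradient bounds and infinite lifetime on totally geodesic Riemannian foliations: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58J35 (53C17, 53C12, 58J65)}
\keywords{Sub-Laplacian; Heat semigroup; Stochastic completeness; Riemannian foliations}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Grong and Thalmaier on the heat semigroup $P_t$ of the sub-Laplacian of a complete, totally geodesic Riemannian foliation. The theorem bounds the horizontal and vertical gradients of $P_tf$ pointwise and shows that the corresponding diffusion does not explode. Besides a Bochner formula and the basic properties of a hypoelliptic heat semigroup, the proof uses only two integrations by parts against cut-off functions. One constant in the theorem is slightly improved.
\end{abstract}

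\maketitle

\section{Introduction}

On a complete Riemannian manifold with Ricci curvature bounded below by $\rho$, the heat semigroup $P_t$ of $\frac12\Delta$ satisfies
$$|\grad P_tf|\le e^{-\rho t/2}P_t|\grad f|,\qquad P_t1=1,$$
see \cite{Yau78,Bak86}. The gradient bound has a local and a global ingredient. Bochner's formula shows that $e^{\rho t/2}|\grad P_tf|$ is a subsolution of the heat equation. A maximum principle then applies, because $\grad P_tf$ is in $L^2$ for compactly supported~$f$.

Now let $\srL$ be the sub-Laplacian of a totally geodesic Riemannian foliation, and let $P_t$ be the semigroup of $\frac12\srL$. Bochner formulas are still available, but they involve the vertical gradient of $P_tf$, which the Dirichlet form of $\srL$ does not control. For this reason, applications of the generalized curvature-dimension inequality of Baudoin and Garofalo \cite{BaGa17} start from the following hypothesis.
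\begin{equation}\tag{\sf A}\label{CondA}
\begin{array}{c}
P_t1=1,\text{ and }\ \sup_{0\le t\le T}\|\grad P_tf\|_{L^\infty}<\infty\ \text{ for every $T>0$}\\[2pt]
\text{and every bounded $f\in C^\infty(M)$ with bounded gradient.}
\end{array}
\end{equation}
Grong and Thalmaier \cite[Theorem~3.4]{GrTh16b} derived \eqref{CondA} from two explicit gradient estimates, assuming completeness, curvature bounds and a uniform step two condition. Their result is Theorem~\ref{th:main} below, and our purpose is to give a simpler proof of it.

We know of three earlier approaches. The proof in \cite{GrTh16b} extends the one given in \cite[Sections~3 and~4]{BaGa17} for transverse symmetries of Yang--Mills type. It uses a bigraded calculus of forms to show that $\srL$ commutes with the Laplace--Beltrami operator, upgrades this to commutation of the spectral resolutions, and obtains $L^2$-bounds for the first and second derivatives that enter the Bochner formulas. The second approach identifies $dP_tf$ with a semigroup on one-forms and applies a Feynman--Kac formula. It was carried out in \cite{BKW16} under the Yang--Mills condition and in \cite{GrTh19} without it. Here one must again know that $dP_tf$ is in $L^2$, and this comes from the same commutation, see \cite[Section~5]{Bau16}. The third approach, which also reaches more general foliations, begins with a comparison theorem for the sub-Laplacian of the Riemannian distance \cite{BGKT19,Bau25,BaYa26}. Gradient bounds then follow by coupling \cite{Bau25}, or, as in \cite{BaYa26}, by the localization argument of Wang \cite[Lemma~2.1]{Wan12}.

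We need neither the commutation of Laplacians, nor a semigroup on forms, nor a comparison theorem. Let $\xi$ and $\eta$ be the horizontal and vertical gradients of $P_tf$, and let $\chi$ be a cut-off function with small gradient. We differentiate
$$\int_M\left(\chi^2|\xi|^2+\chi^4|\eta|^2\right)$$
in time. With these two different powers of $\chi$, every term containing $\eta$ is absorbed by the good terms of the Bochner formulas, and only $\int_M|\xi|^2$ remains. Hence $\eta$ is in $L^2$, and the rest goes as in the Riemannian case.

This estimate, Lemma~\ref{lemma:L2}, is the new step. The ideas around it are borrowed. That the step two condition controls $\eta$ in $L^2$ is an idea of \cite{BaGa17}, and graded powers of a cut-off function are familiar from Bernstein's method. The Bochner formulas are those of \cite{GrTh16a,BKW16}. The maximum principle is the cut-off argument of Gaffney and Yau \cite{Gaf54,Yau76}, and a version of it appears in \cite[Section~4]{BaGa17}. The subsolutions to which we apply it are taken from \cite{GrTh16b}, and deducing $P_t1=1$ from a gradient bound goes back to Bakry \cite{Bak86}. We prove all of these steps below.

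Section~\ref{sec:Setting} contains the setting and the Bochner formulas. The theorem is stated and proved in Section~\ref{sec:Gradient}. In Section~\ref{sec:Comments}, which is not needed for that proof, we show how to remove the step two condition and how to treat a non-integrable vertical bundle.

\subsection{Notations and conventions}
Manifolds are connected. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Riemannian metric $\tensorg$ and its norm. Integrals, divergences and $L^p$-norms refer to its volume density $\vol$. A subscript $t$ denotes the value at time $t$, and $A_1,\dots,A_n$ is always a local orthonormal basis of the horizontal bundle. For $\lambda\ge0$ we put
$$F_\lambda(t)=\int_0^te^{\lambda s/2}\,ds,$$
which equals $\frac2\lambda(e^{\lambda t/2}-1)$ for $\lambda>0$ and $t$ for $\lambda=0$.

\section{The sub-Laplacian of a totally geodesic foliation}\label{sec:Setting}

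\subsection{Geometric setting}\label{sec:Geometry}
Throughout, $(M,\tensorg)$ is a complete Riemannian manifold with an orthogonal splitting $TM=\calH\oplus\calV$, where $\calH$ is bracket-generating and $\calV$ is integrable. The restrictions of $\tensorg$ to $\calH$ and $\calV$ are $\tensorh$ and $\tensorv$. We write $\grad_{\calH}f$ and $\grad_{\calV}f$ for the two components of the gradient, and
$$\Gh(f)=|\grad_{\calH}f|^2,\qquad \Gv(f)=|\grad_{\calV}f|^2.$$
From the Levi-Civita connection $\nabla^{\tensorg}$, define the Bott connection
\begin{align*}
\nabla_XY={}&\pr_{\calH}\nabla^{\tensorg}_{\pr_{\calH}X}\pr_{\calH}Y+\pr_{\calV}\nabla^{\tensorg}_{\pr_{\calV}X}\pr_{\calV}Y\\
&+\pr_{\calH}[\pr_{\calV}X,\pr_{\calH}Y]+\pr_{\calV}[\pr_{\calH}X,\pr_{\calV}Y],
\end{align*}
denoted $\mathring\nabla$ in \cite{GrTh16b}. We assume that $\nabla\tensorg=0$, which means that the foliation of $\calV$ is Riemannian with totally geodesic leaves. By its definition, $\nabla$ preserves $\calH$ and $\calV$ and has torsion $-\calR$, where
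$$\calR(X,Y)=\pr_{\calV}[\pr_{\calH}X,\pr_{\calH}Y].$$
In particular, $\calR$ and $\nabla_Z\calR$ take vertical values and vanish when one argument is vertical. Since the torsion is trace-free, $\dv Y=\tr\nabla Y$, and so the sub-Laplacian is
$$\srL f=\dv\grad_{\calH}f=\sum_i\nabla^2_{A_i,A_i}f .$$
For a vector field $Y$, put $\Box Y=\sum_i\nabla^2_{A_i,A_i}Y$ and $|\nH Y|^2=\sum_i|\nabla_{A_i}Y|^2$. Then
\begin{equation}\label{product}
\tfrac12\srL|Y|^2=\langle\Box Y,Y\rangle+|\nH Y|^2 .
\end{equation}

\subsection{Curvature assumptions}
Let $R$ be the curvature of $\nabla$, and define
$$\Ric_{\calH}(X,Y)=\sum_i\langle R(A_i,X)Y,A_i\rangle,\qquad
\Ric_{\calH\calV}(Z,Z)=\sum_i\langle Z,(\nabla_{A_i}\calR)(A_i,Z)\rangle.$$
We consider the following bounds, for all $A\in\calH_x$, $V\in\calV_x$ and $x\in M$:
\begin{enumerate}[\rm(i)]
\item $\sum_i|\calR(A_i,A)|^2\le|A|^2$;
\item $\Ric_{\calH}(A,A)\ge\rho_{\calH}|A|^2$;
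\item $\Ric_{\calH\calV}(A+V,A+V)\ge-2\mathscr M_{\calH\calV}|A||V|$;
\item $\sum_{i,j}\langle V,\calR(A_i,A_j)\rangle^2\ge m^2|V|^2$ for some constant $m>0$.
\end{enumerate}
These are the hypotheses of \cite[Theorem~3.4]{GrTh16b}. Condition (i) says that $\calR$ is bounded, with $\tensorv$ scaled so that $\mathscr M_{\calR}=1$ as in that paper, and (iv) is the condition $m_{\calR}>0$. We set
$$k=\max\{-\rho_{\calH},\mathscr M_{\calH\calV}^2\}\ge0 .$$

\subsection{The heat semigroup}\label{sec:Semigroup}
Let $X(x)$ be the $\frac12\srL$-diffusion starting at $x$, with lifetime $\tau(x)$, and let $P_tf(x)=\mathbb E[1_{t<\tau(x)}f(X_t(x))]$. Write
$$\calD=\partial_t-\tfrac12\srL$$
for the heat operator. We use the following classical facts, see \cite{Gaf54,Hor67,Str86,Bau14,FOT11}. They depend only on completeness and the bracket-generating condition.
\begin{enumerate}[\rm(a)]
\item There are \emph{cut-off functions} $\chi_j\in C_c^\infty(M)$ with $0\le\chi_j\le1$, $\chi_j\to1$ pointwise and $\|d\chi_j\|_{L^\infty}\to0$.
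\item For bounded measurable $f$, the function $P_tf$ is a smooth solution of $\calD u=0$ on $(0,\infty)\times M$.
\item $\srL$ is essentially self-adjoint on $C_c^\infty(M)$, and $P_t=e^{t\srL/2}$ on $L^2\cap L^\infty$.
\end{enumerate}
Let $f\in C_c^\infty(M)$. By (c), the Dirichlet energy of $P_tf$ is non-increasing:
\begin{equation}\label{energy}
\|\grad_{\calH}P_tf\|_{L^2}\le\|\grad_{\calH}f\|_{L^2}.
\end{equation}
Moreover, $P_tf$ is smooth on $[0,\infty)\times M$. Indeed, each map $t\mapsto\srL^jP_tf=P_t\srL^jf$ is smooth from $[0,\infty)$ to $L^2$, and by H\"ormander's estimate any local $C^r$-norm is controlled by finitely many of the seminorms $\|\srL^j\cdot\|_{L^2}$.

\subsection{Bochner formulas}
Given a smooth function $u$, we write from now on
$$\xi=\grad_{\calH}u,\qquad\eta=\grad_{\calV}u,\qquad q=k|\xi|+2\sqrt k\,|\eta|+2|\nH\eta| .$$

\begin{lemma}\label{lemma:Bochner}
For every $u\in C^\infty(M)$, we have $\grad_{\calV}\srL u=\Box\eta$. If {\rm(i)--(iii)} hold, then $\langle\grad_{\calH}\srL u-\Box\xi,\xi\rangle\le q|\xi|$. If {\rm(iv)} holds, then $m|\eta|\le2|\nH\xi|$.
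\end{lemma}

\begin{proof}
Put $G=\grad u=\xi+\eta$. Since the torsion is $-\calR$,
\begin{equation}\label{Hessian}
\langle\nabla_XG,Y\rangle=\langle\nabla_YG,X\rangle+\langle\eta,\calR(X,Y)\rangle .
\end{equation}
Taking $X=A_i$, $Y=A_j$ and using (iv) gives the last claim.

Let $A$ be horizontal and $Z$ arbitrary. Differentiating \eqref{Hessian}, and then applying the Ricci identity, we get
\begin{align*}
\langle\nabla^2_{A,A}G,Z\rangle&=\langle\nabla^2_{A,Z}G,A\rangle+\langle\nabla_A\eta,\calR(A,Z)\rangle+\langle\eta,(\nabla_A\calR)(A,Z)\rangle,\\
\langle\nabla^2_{A,Z}G,A\rangle&=\langle\nabla^2_{Z,A}G,A\rangle+\langle R(A,Z)G,A\rangle+\langle\nabla_{\calR(A,Z)}G,A\rangle .
\end{align*}
As $\calR(A,Z)$ is vertical, \eqref{Hessian} shows that the last term equals $\langle\nabla_A\eta,\calR(A,Z)\rangle$. Summing over $A=A_i$ yields
\begin{equation}\label{Weitz}
\begin{split}
\langle\Box G-\grad\srL u,Z\rangle=\Ric_{\calH}(Z,G)&+\sum_i\langle\eta,(\nabla_{A_i}\calR)(A_i,Z)\rangle\\
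&+2\sum_i\langle\nabla_{A_i}\eta,\calR(A_i,Z)\rangle .
\end{split}
\end{equation}
Here $\Ric_{\calH}(Z,G)=\Ric_{\calH}(Z,\xi)$, because $R$ preserves $\calV$.

Suppose that $Z$ is vertical. By the first Bianchi identity,
$$R(A,Z)\xi+R(Z,\xi)A+R(\xi,A)Z$$
is a sum of values of $\calR$ and $\nabla\calR$, and so is orthogonal to $A$. Its second and third terms are also orthogonal to $A$, the second by skew-symmetry and the third because it is vertical. Hence $\Ric_{\calH}(Z,\xi)=0$. The right side of \eqref{Weitz} therefore vanishes, which is the first claim.

For $Z=\xi$, the first sum in \eqref{Weitz} is $\Ric_{\calH\calV}(G,G)$. By (ii), (iii) and (i), the three terms on the right are at least $-k|\xi|^2$, $-2\sqrt k\,|\xi||\eta|$ and $-2|\xi||\nH\eta|$, respectively. This is the second claim.
\end{proof}

If $\calD u=0$, then $2\partial_t\grad u=\grad\srL u$. By \eqref{product} and Lemma~\ref{lemma:Bochner}, we then have
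\begin{equation}\label{Bochner}
\calD|\eta|^2=-|\nH\eta|^2,\qquad \calD|\xi|^2\le-|\nH\xi|^2+q|\xi| .
\end{equation}

\section{Gradient bounds for the heat semigroup}\label{sec:Gradient}

\subsection{Statement of the theorem}

\begin{theorem}\label{th:main}
In the setting of Section~{\rm\ref{sec:Geometry}}, assume {\rm(i)--(iv)}. Then for every $f\in C_c^\infty(M)$, $\ell>0$ and $t\ge0$,
\begin{align}
\sqrt{\Gv(P_tf)}&\le P_t\sqrt{\Gv(f)},\label{vbound}\\
\sqrt{\Gh(P_tf)}+\ell\,\Gv(P_tf)&\le e^{kt/2}P_t\Big(\sqrt{\Gh(f)}+\ell\,\Gv(f)\Big)+\frac{3}{4\ell}F_k(t).\label{hbound}
\end{align}
For every bounded $f\in C^\infty(M)$ with bounded gradient,
\begin{equation}\label{Lip}
\|dP_tf\|_{L^\infty}\le C_t\|df\|_{L^\infty},\qquad C_t=1+2e^{kt/2}+F_k(t).
\end{equation}
Furthermore, $P_t1=1$. Thus \eqref{CondA} holds, and the $\frac12\srL$-diffusion has infinite lifetime from every starting point.
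\end{theorem}

The second inequality of \cite[Theorem~3.4]{GrTh16b} is \eqref{hbound} with $\ell=1$ and with the larger constant $1$ in place of $\frac34$.

\subsection{Square integrability of the vertical gradient}

\begin{lemma}\label{lemma:L2}
Assume {\rm(i)--(iv)}, and let $u_t=P_tf$ with $f\in C_c^\infty(M)$. Then $\|\eta_t\|_{L^2}$ is bounded on bounded time intervals.
\end{lemma}

\begin{proof}
For a time-dependent vector field $Y$ and $\phi\in C_c^\infty(M)$, integration by parts gives
\begin{equation}\label{parts}
\frac d{dt}\int_M\phi|Y|^2\le\int_M\Big(\phi\,\calD|Y|^2+|d\phi|\,|Y|\,|\nH Y|\Big).
\end{equation}
Let $\chi=\chi_j$, with $j$ so large that $|d\chi|\le\min\{1,m/8\}$, and put
$$a=\chi|\nH\xi|,\qquad b=\chi^2|\nH\eta| .$$
Lemma~\ref{lemma:Bochner} gives $\chi|\eta|\le2a/m$. We use \eqref{parts} and \eqref{Bochner}, first with $\phi=\chi^2$, $Y=\xi$ and then with $\phi=\chi^4$, $Y=\eta$. With $c=2+4\sqrt k/m$, we obtain
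\begin{align*}
\frac d{dt}\int_M\chi^2|\xi|^2&\le\int_M\Big(-a^2+\chi^2q|\xi|+2|\xi|a\Big)\le\int_M\Big(-a^2+k|\xi|^2+c|\xi|(a+b)\Big),\\
\frac d{dt}\int_M\chi^4|\eta|^2&\le\int_M\Big(-b^2+4|d\chi|\,\chi|\eta|\,b\Big)\le\int_M\big(-b^2+ab\big).
\end{align*}
Since $ab+c|\xi|(a+b)\le a^2+b^2+c^2|\xi|^2$, adding the two lines and using \eqref{energy} gives
$$\frac d{dt}\int_M\left(\chi^2|\xi|^2+\chi^4|\eta|^2\right)\le(k+c^2)\|df\|_{L^2}^2 .$$
Integrate in time and let $j\to\infty$. By Fatou's lemma,
\[\|\eta_t\|_{L^2}^2\le\big(1+(k+c^2)t\big)\|df\|_{L^2}^2 .\qedhere\]
\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{lemma:Max}
Let $w\ge0$ be smooth and square integrable on $[0,T]\times M$, with $w_0\in C_c^\infty(M)$. If $\calD w\le\frac\lambda2w+\mu$ for constants $\lambda,\mu\ge0$, then
$$w_t\le e^{\lambda t/2}P_tw_0+\mu F_\lambda(t),\qquad 0\le t\le T.$$
\end{lemma}

\begin{proof}
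Put $z_t=e^{-\lambda t/2}(w_t-\mu F_\lambda(t))-P_tw_0$. Since $F_\lambda'=\frac\lambda2F_\lambda+1$, we have $\calD z\le0$. Also $z_0=0$, and $z^+=\max\{z,0\}\le w$. For $\chi=\chi_j$,
\begin{align*}
\frac d{dt}\int_M(\chi z^+)^2\le\int_M\chi^2z^+\srL z
&=-\int_{\{z>0\}}\Big(\chi^2|\grad_{\calH}z|^2+2\chi z\,d\chi(\grad_{\calH}z)\Big)\\
&\le\|d\chi\|_{L^\infty}^2\int_Mw^2 .
\end{align*}
Integrating in time and letting $j\to\infty$ shows that $z^+=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Let $f\in C_c^\infty(M)$ and $u_t=P_tf$. By \eqref{energy} and Lemma~\ref{lemma:L2}, both $\xi$ and $\eta$ are square integrable on $[0,T]\times M$ for every $T$.

For a time-dependent vector field $Y$ and $\ve>0$, put $s=\sqrt{|Y|^2+\ve^2}$ and $|Y|_\ve=s-\ve$. This function is smooth, and $\max\{0,|Y|-\ve\}\le|Y|_\ve\le|Y|$. Since $|\grad_{\calH}s|\le|\nH Y|$,
$$2s\,\calD s=\calD|Y|^2+|\grad_{\calH}s|^2\le\calD|Y|^2+|\nH Y|^2 .$$
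Hence \eqref{Bochner} implies
$$\calD|\eta|_\ve\le0,\qquad\calD|\xi|_\ve\le\tfrac12q .$$

Apply Lemma~\ref{lemma:Max} to $w=|\eta|_\ve$ with $\lambda=\mu=0$, and let $\ve\downarrow0$. This proves \eqref{vbound}.

In particular $\eta$ is bounded, so $w=|\xi|_\ve+\ell|\eta|^2$ is also square integrable on $[0,T]\times M$. It satisfies
\begin{align*}
\calD w&\le\frac k2|\xi|+\sqrt k\,|\eta|+|\nH\eta|-\ell|\nH\eta|^2\\
&\le\frac k2|\xi|+\frac{k\ell}2|\eta|^2+\frac1{2\ell}+\frac1{4\ell}\ \le\ \frac k2w+\frac3{4\ell}+\frac{k\ve}2 .
\end{align*}
Apply Lemma~\ref{lemma:Max} again and let $\ve\downarrow0$. This proves \eqref{hbound}.

If $K>\|df\|_{L^\infty}$, then \eqref{vbound} and \eqref{hbound} with $\ell=1/K$ give $|\eta_t|\le K$ and $|\xi_t|\le(2e^{kt/2}+F_k(t))K$. So \eqref{Lip} holds for $f\in C_c^\infty(M)$. Now let $f$ be smooth and bounded, with bounded gradient. Then $P_t(\chi_jf)\to P_tf$ pointwise by dominated convergence, and $P_t(\chi_jf)$ is Lipschitz for the Riemannian distance with constant
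$$C_t\big(\|df\|_{L^\infty}+\|f\|_{L^\infty}\|d\chi_j\|_{L^\infty}\big).$$
Lipschitz bounds pass to pointwise limits, so \eqref{Lip} holds for $f$.

Finally, take $f=1$ in \eqref{Lip}. The function $P_t1$ is constant on $M$, and since it solves the heat equation, it is also independent of $t>0$. As $P_t1(x)=\mathbb P(t<\tau(x))\to1$ for $t\downarrow0$, we conclude that $P_t1=1$. \qed

\section{Comments}\label{sec:Comments}

\subsection{Removing the step two condition}
Assumption (iv) forces $\calH$ to have step two, and it was used only for Lemma~\ref{lemma:L2}. It is known that \eqref{CondA} does not require it \cite{GrTh19,BaYa26}. Our argument gives the same conclusion for all of Theorem~\ref{th:main}, at the price of an elliptic regularization.

\begin{proposition}\label{prop:Viscosity}
In the setting of Section~{\rm\ref{sec:Geometry}}, without any of {\rm(i)--(iv)},
$$\|\grad_{\calV}P_tf\|_{L^2}\le\|\grad_{\calV}f\|_{L^2},\qquad f\in C_c^\infty(M).$$
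Consequently, Theorem~{\rm\ref{th:main}} holds under {\rm(i)--(iii)} alone, and \eqref{vbound} needs no curvature bound.
\end{proposition}

\begin{proof}
Let $\vL=\dv\grad_{\calV}$ and $0<\delta\le1$. The operator $L_\delta=\srL+\delta\vL$ is the Laplacian of the complete metric $\tensorh\oplus\delta^{-1}\tensorv$, whose volume density is a constant multiple of $\vol$. Put $u_t=e^{tL_\delta/2}f$. As in Section~\ref{sec:Semigroup}, $u$ is smooth on $[0,\infty)\times M$ and $\delta\|\eta_t\|_{L^2}^2\le\|df\|_{L^2}^2$. By Lemma~\ref{lemma:Bochner}, $2\partial_t\eta=\Box\eta+\delta\grad_{\calV}\vL u$. For $\chi=\chi_j$, we integrate both terms by parts, using \eqref{product} and $\dv\eta=\vL u$:
\begin{align*}
\frac d{dt}\int_M\chi^2|\eta|^2&\le\int_M\Big(2\chi|d\chi||\eta||\nH\eta|-\chi^2|\nH\eta|^2\Big)\\
&\quad+\delta\int_M\Big(2\chi|d\chi||\eta||\vL u|-\chi^2(\vL u)^2\Big)\le2\|d\chi\|_{L^\infty}^2\|\eta_t\|_{L^2}^2 .
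\end{align*}
Integrating in time and letting $j\to\infty$ gives $\|\eta_t\|_{L^2}\le\|\grad_{\calV}f\|_{L^2}$, uniformly in $\delta$.

If non-positive self-adjoint operators converge strongly on a common core to another such operator, then their semigroups converge strongly \cite[Theorems~VIII.25(a) and~VIII.20(b)]{ReSi80}. With the core $C_c^\infty(M)$, this shows that $u_t\to P_tf$ in $L^2$ as $\delta\downarrow0$. Hence
$$\Big|\int_MP_tf\,\dv V\Big|\le\|\grad_{\calV}f\|_{L^2}\|V\|_{L^2}$$
for every compactly supported vertical field $V$, which is the stated estimate. It replaces Lemma~\ref{lemma:L2} in the proof of Theorem~\ref{th:main}, where \eqref{vbound} used only the first identity in \eqref{Bochner}.
\end{proof}

\subsection{Non-integrable complements}
The appendix of \cite{GrTh16b} extends the theorem to a non-integrable $\calV$, provided that $\nabla\tensorg=0$ and
\begin{equation}\label{trace}
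\tr\overline{\calR}(v,\calR(v,\cdot))=0\quad\text{for all }v\in TM,
\end{equation}
where $\overline{\calR}(X,Y)=\pr_{\calH}[\pr_{\calV}X,\pr_{\calV}Y]$. Our proof covers this case too. The torsion is now $-\calR-\overline{\calR}$, which is still trace-free. The tensors $\overline{\calR}$ and $\nabla_Z\overline{\calR}$ vanish when one argument is horizontal, so \eqref{Hessian} holds whenever $X$ or $Y$ is horizontal, and \eqref{Weitz} is unchanged. For vertical $Z$, the Bianchi identity gives $\langle R(A,Z)\xi,A\rangle=\langle\overline{\calR}(\calR(\xi,A),Z),A\rangle$. Hence
$$\Ric_{\calH}(Z,\xi)=-\tr\overline{\calR}(Z,\calR(\xi,\cdot)),$$
which vanishes by \eqref{trace} with $v=\xi+Z$. Thus Lemma~\ref{lemma:Bochner} remains true, and integrability was used nowhere else.

\begin{thebibliography}{99}

\bibitem{Bak86} D.~Bakry. Un crit\`ere de non-explosion pour certaines diffusions sur une vari\'et\'e riemannienne compl\`ete. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 303:23--26, 1986.

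\bibitem{Bau14} F.~Baudoin. \emph{Diffusion processes and stochastic calculus}. European Mathematical Society, Z\"urich, 2014.

\bibitem{Bau16} F.~Baudoin. Sub-Laplacians and hypoelliptic operators on totally geodesic Riemannian foliations. arXiv:1410.3268.

\bibitem{Bau25} F.~Baudoin. Sub-Laplacian comparison theorems on Riemannian foliations with minimal leaves and applications. arXiv:2509.13276.

\bibitem{BaGa17} F.~Baudoin and N.~Garofalo. Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries. \emph{J. Eur. Math. Soc.}, 19:151--219, 2017.

\bibitem{BGKT19} F.~Baudoin, E.~Grong, K.~Kuwada, and A.~Thalmaier. Sub-Laplacian comparison theorems on totally geodesic Riemannian foliations. \emph{Calc. Var. Partial Differential Equations}, 58:130, 2019.

\bibitem{BKW16} F.~Baudoin, B.~Kim, and J.~Wang. Transverse Weitzenb\"ock formulas and curvature dimension inequalities on Riemannian foliations with totally geodesic leaves. \emph{Comm. Anal. Geom.}, 24:913--937, 2016.

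\bibitem{BaYa26} F.~Baudoin and G.~Yang. Sub-Laplacian generalized curvature dimension inequalities on Riemannian foliations. arXiv:2601.02035.

\bibitem{FOT11} M.~Fukushima, Y.~Oshima, and M.~Takeda. \emph{Dirichlet forms and symmetric Markov processes}. De Gruyter, Berlin, second edition, 2011.

\bibitem{Gaf54} M.~P. Gaffney. A special Stokes's theorem for complete Riemannian manifolds. \emph{Ann. of Math.}, 60:140--145, 1954.

\bibitem{GrTh16a} E.~Grong and A.~Thalmaier. Curvature-dimension inequalities on sub-Riemannian manifolds obtained from Riemannian foliations: Part~I. \emph{Math. Z.}, 282:99--130, 2016.

\bibitem{GrTh16b} E.~Grong and A.~Thalmaier. Curvature-dimension inequalities on sub-Riemannian manifolds obtained from Riemannian foliations: Part~II. \emph{Math. Z.}, 282:131--164, 2016.

\bibitem{GrTh19} E.~Grong and A.~Thalmaier. Stochastic completeness and gradient representations for sub-Riemannian manifolds. \emph{Potential Anal.}, 51:219--254, 2019.

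\bibitem{Hor67} L.~H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.}, 119:147--171, 1967.

\bibitem{ReSi80} M.~Reed and B.~Simon. \emph{Methods of modern mathematical physics I: Functional analysis}. Academic Press, New York, second edition, 1980.

\bibitem{Str86} R.~S. Strichartz. Sub-Riemannian geometry. \emph{J. Differential Geom.}, 24:221--263, 1986.

\bibitem{Wan12} F.-Y. Wang. Generalized curvature condition for subelliptic diffusion processes. Preprint, 2012.

\bibitem{Yau76} S.-T. Yau. Some function-theoretic properties of complete Riemannian manifold and their applications to geometry. \emph{Indiana Univ. Math. J.}, 25:659--670, 1976.

\bibitem{Yau78} S.-T. Yau. On the heat kernel of a complete Riemannian manifold. \emph{J. Math. Pures Appl.}, 57:191--201, 1978.

\end{thebibliography}

\end{document}
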